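\documentclass[a4paper,10pt]{amsart}
\numberwithin{equation}{section}
\usepackage{mathtools,amssymb}
\usepackage[margin=23mm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\conj}{\mathsf{w}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ag}{\widehat{\mathfrak{g}}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\asltwo}{\widehat{\mathfrak{sl}}_2}
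\newcommand{\osp}{\mathfrak{osp}(1|2)}
\newcommand{\aosp}{\widehat{\mathfrak{osp}}(1|2)}
\newcommand{\fM}{\mathcal{M}}
\newcommand{\fN}{\mathcal{N}}
\newcommand{\fR}{\mathcal{R}}
\newcommand{\fV}{\mathcal{V}}
\newcommand{\aE}{\widehat{\mathcal{E}}}
\newcommand{\aH}{\widehat{\mathcal{H}}}
\newcommand{\aI}{\widehat{\mathcal{I}}}
\newcommand{\aL}{\widehat{\mathcal{L}}}
\newcommand{\aM}{\widehat{\mathcal{M}}}
\newcommand{\aR}{\widehat{\mathcal{R}}}
\newcommand{\aV}{\widehat{\mathcal{V}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dses}[3]{0 \lra #1 \lra #2 \lra #3 \lra 0}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sfn}{s}
\DeclareMathOperator{\wt}{wt}

\title{Relaxed highest-weight modules in rank $1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawasetsu and Ridout computed the string functions of the relaxed highest-weight modules over $\asltwo$ and $\aosp$ and, at admissible levels, determined their characters and structures. We give a short proof of all three of their main theorems. Each weight multiplicity is the rank of a polynomial matrix, so it is at most its generic value, and the injectivity of one zero mode shows that it is at least this value. The argument covers simple and non-simple modules, every level, and both sectors of $\aosp$ at once. It needs no contravariant form, localisation or free field realisation.
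\end{abstract}

\maketitle

\section{Introduction}

A relaxed highest-weight module over an affine Kac--Moody superalgebra is generated by a weight vector that the positive modes annihilate, with no condition imposed on the zero-mode root vectors \cite{FST}. Such modules occur in continuous families over the admissible-level vertex operator superalgebras $\mathsf{L}_{\kk}(\sltwo)$ and $\mathsf{L}_{\kk}(\osp)$ \cite{AM,CKLR}. Formulae for their characters were proposed in \cite{CR}, and for $\osp$ at $\kk=-\frac54$ in \cite{SRW}, in order to study modular transformations. Kawasetsu and Ridout \cite{KR} proved these formulae and extended them to all admissible levels. The difficulty is to relate the weight multiplicities of a relaxed module to those of a simple highest-weight module. Once that is done, the Kac--Wakimoto formula \cite{KW} applies.

We know of three earlier approaches to this difficulty. The one in \cite{KR} uses a Shapovalov form on a relaxed Verma module. When the ground states do not form a simple module, the radical of this form is larger than the submodule that one wants to quotient by, and the two are only shown to agree at large weights. Simple and non-simple modules are therefore treated separately. For the latter, one identifies a simple submodule and a simple quotient and compares their limiting string functions by conjugation. This takes two cases for $\asltwo$ and six more for $\aosp$.

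The second approach, and the shortest of the three, is Mathieu's twisted localisation \cite{Mat}. Its compatibility with parabolic induction is proved in \cite[Prop.~3.29]{DG} (see \cite{FK} for the related twisting functors) and Kawasetsu \cite{Kaw} used it to obtain relaxed characters in type $A$ at non-critical levels. One forms an Ore localisation of the enveloping algebra, constructs a family of automorphisms of it, and proves that the twisted localisation of a simple highest-weight module is generated by its ground states and has no non-zero submodule missing them. The third approach is Adamovi\'c's inverse quantum hamiltonian reduction \cite{Ada}. It makes the characters evident, but requires a free field realisation and a separate proof of generic simplicity, for which a method is given in \cite{AKR}.

Our aim is to show that a dimension count is enough. We describe the submodule being quotiented by as the kernel of a matrix that is polynomial in the weight. This description is valid at \emph{every} weight. The dimension of the kernel can only jump upwards, and only at finitely many weights. But $f_0$ acts injectively, so one jump would force infinitely many. Hence there are none, and the multiplicities may be read off from any member of the family. We read them off from a member that contains a highest-weight module.

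Several ingredients are borrowed. Polynomial dependence on the weight is the idea behind Mathieu's coherent families. The use of generic ranks, the injectivity of $f_0$ with the monotonicity it implies, and the integrality argument that ends the proof of Proposition~\ref{prop:ses} all appear in \cite[Sec.~4]{KR}. Lemma~\ref{lem:kernel} is a standard device from Zhu algebra theory, compare \cite{DLM}. What we add is the observation that, with this lemma in place of the Shapovalov form, genericity and monotonicity give opposite inequalities and so finish the proof. All of these ingredients are proved below. Beyond the Poincar\'e--Birkhoff--Witt (PBW) theorem and elementary $\sltwo$ theory, the only result that we quote is the Kac--Wakimoto formula for highest-weight characters. As in \cite{KR}, it is needed only for Main Theorem~\ref{mt:2}.

\subsection{Main results}

Let $\ag$ be $\asltwo$, the Neveu--Schwarz (NS) form of $\aosp$ or its Ramond (R) form. The zero modes span a subalgebra $\g$, equal to $\sltwo$, $\osp$ or $\sltwo$, respectively. We identify weights with $h_0$-eigenvalues, so the weights $\omega$ and $\alpha$ of \cite{KR} become $1$ and $2$. Let $\beta$ be the simple root of $\g$. Fix the eigenvalue $q \in \CC$ of the Casimir, if $\g=\sltwo$, or the eigenvalue $\sigma \in \CC$ of the super-Casimir on even vectors, if $\g=\osp$. We then have
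\begin{equation} \label{eq:mupm}
\beta = 2, \quad \mu_{\pm} := -1 \pm \sqrt{1+2q} \quad (\g=\sltwo); \qquad\quad
\beta = 1, \quad \mu_{\pm} := -\tfrac12 \pm \sigma \quad (\g=\osp).
\end{equation}
Since $\mu_+ + \mu_- = -\beta$, at least one of the $\mu_{\pm}$ lies outside $\ZZ_{\ge0}$.

Fix also the level $\kk \in \CC$ and the conformal weight $\Delta \in \CC$ of the ground states. For $\lambda \in \CC$, let $\aE_{\lambda}$ be the relaxed module whose even ground states have weights $\lambda+2\ZZ$ (Section~\ref{sec:dense}). In \cite{KR}, it is written $\aE_{\lambda;q}$, ${}^{\mathrm{NS}}\aE_{\lambda;\sigma}$ or ${}^{\mathrm{R}}\aE_{\lambda;q}$. It is not assumed to be simple. Let $\aL^+_{\mu}$ be the simple highest-weight module with an even highest-weight vector of weight $\mu$. The string function $\sfn_{\nu}[\aM]$ of a module $\aM$ is the coefficient of $\zz^{\nu}$ in $\ch[\aM] = \operatorname{tr}_{\aM} \zz^{h_0} \qq^{L_0}$. Limits of series in $\qq$ are taken coefficientwise.

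\begin{mtheorem} \label{mt:1}
Choose any $\mu \in \{\mu_+,\mu_-\}$ with $\mu \notin \ZZ_{\ge0}$. Then,
\begin{equation} \label{eq:mt1}
\sfn_{\lambda+j}[\aE_{\lambda}] = \lim_{m\to\infty} \sfn_{\mu+j-m\beta}[\aL^+_{\mu}], \qquad \text{for all $\lambda \in \CC$ and $j \in \ZZ$.}
\end{equation}
In particular, the non-zero string functions of $\aE_{\lambda}$ all coincide in the $\asltwo$ and NS cases ($\aE_{\lambda}$ is stringy), while they depend only on the parity of $j$ in the R case ($\aE_{\lambda}$ is R-stringy).
\end{mtheorem}

\noindent Each of the highest weights prescribed in \cite[Main Thm.~1]{KR} is an allowed choice of $\mu$, so \eqref{eq:mt1} contains all the cases listed there.

Now put $\kappa=1$ and $\mathsf{h}^{\vee}=2$ for $\asltwo$, and $\kappa=2$ and $\mathsf{h}^{\vee}=\frac32$ for $\aosp$. The level is admissible when
\begin{equation}
\kk + \mathsf{h}^{\vee} = \frac{u}{\kappa v}, \qquad u \in \ZZ_{\ge2}, \quad v \in \ZZ_{\ge1}, \quad \frac{u-v}{\kappa} \in \ZZ, \quad \gcd\Bigl\{\frac{u-v}{\kappa},v\Bigr\}=1.
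\end{equation}
For $r,s \in \ZZ$, set
\begin{equation} \label{eq:murs}
\mu_{r,s} = \frac{vr-us}{\kappa v} - \frac{\beta}{2}, \qquad
q_{r,s} = \tfrac12 \mu_{r,s}(\mu_{r,s}+2) \quad (\g=\sltwo), \qquad
\sigma_{r,s} = \mu_{r,s} + \tfrac12 \quad (\g=\osp).
\end{equation}
Write $\aE_{\lambda;r,s}$ for $\aE_{\lambda}$ with $q=q_{r,s}$ or $\sigma=\sigma_{r,s}$. In the next two theorems, $\kk$ is admissible, $1 \le r \le u-1$ and $1 \le s \le v-1$, with $r-s$ odd in the NS case and even in the R case. These are the parameters that give modules over the simple vertex operator superalgebra \cite{AM,CKLR}, though we shall not use this. Conformal weights are now fixed by the Sugawara construction and characters include the factor $\qq^{-\cc/24}$, where $\cc$ is the central charge.

\begin{mtheorem} \label{mt:2}
For every $\lambda \in \CC$, the characters in the $\asltwo$, NS and R cases are, respectively,
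\begin{subequations}
\begin{align}
\ch[\aE_{\lambda;r,s}] &= \zz^{\lambda} \frac{\chi^{\mathrm{Vir}}_{r,s}}{\eta^2} \sum_{m\in\ZZ} \zz^{2m}, \\
\ch[\aE_{\lambda;r,s}] &= \zz^{\lambda} \frac{\chi^{N=1}_{r,s}}{\eta^2} \sqrt{\frac{\vartheta_2}{2\eta}} \sum_{m\in\ZZ} \zz^{m}, \\
\ch[\aE_{\lambda;r,s}] &= \zz^{\lambda} \biggl[ \frac{\chi^{N=1}_{r,s}}{2\eta^2} \sqrt{\frac{\vartheta_3}{\eta}} \sum_{m\in\ZZ} \zz^{m} + \frac{\overline{\chi}^{N=1}_{r,s}}{2\eta^2} \sqrt{\frac{\vartheta_4}{\eta}} \sum_{m\in\ZZ} (-\zz)^{m} \biggr].
\end{align}
\end{subequations}
Here, $\eta=\eta(\qq)$ and $\vartheta_i=\vartheta_i(1;\qq)$ are the Dedekind and Jacobi functions, and the Virasoro and $N=1$ minimal model (super)characters are those of \eqref{eq:minmod}.
\end{mtheorem}

\begin{mtheorem} \label{mt:3}
There is a non-split short exact sequence
\begin{equation}
\dses{\aL^+_{\mu_{r,s}}}{\aE_{\mu_{r,s};r,s}}{\Pi^{\beta}\conj\aL^+_{\mu_{u-r,v-s}}},
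\end{equation}
where $\conj$ is conjugation and $\Pi$ is parity reversal (so $\Pi^{\beta}$ is trivial except in the NS case).
\end{mtheorem}

\subsection{Outline}

Section~\ref{sec:relaxed} defines the modules and records two consequences of the PBW theorem. Section~\ref{sec:string} contains the dimension count (Theorem~\ref{thm:const}), from which Main Theorem~\ref{mt:1} follows, and an exact sequence valid at any level. Section~\ref{sec:adm} specialises to admissible levels and proves Main Theorems~\ref{mt:2} and~\ref{mt:3}.

\section{Relaxed highest-weight modules} \label{sec:relaxed}

\subsection{The algebras}

The algebra $\asltwo$ has a basis consisting of the modes $e_n$, $h_n$, $f_n$ ($n\in\ZZ$), a central element $K$ and an element $L_0$ with $[L_0,X_n]=-nX_n$ for every mode $X_n$. For $\aosp$, one adds odd modes $x_n$ and $y_n$, with $n\in\ZZ$ (NS) or $n\in\ZZ+\frac12$ (R). The non-zero brackets of the modes are
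\begin{equation}
\begin{gathered}
{}[h_m,e_n]=2e_{m+n}, \quad [h_m,x_n]=x_{m+n}, \quad [h_m,y_n]=-y_{m+n}, \quad [h_m,f_n]=-2f_{m+n}, \\
[e_m,y_n]=-x_{m+n}, \quad [f_m,x_n]=-y_{m+n}, \quad \{x_m,x_n\}=2e_{m+n}, \quad \{y_m,y_n\}=-2f_{m+n}, \\
[h_m,h_n]=2m\delta_{m+n,0}K, \quad [e_m,f_n]=h_{m+n}+m\delta_{m+n,0}K, \quad \{x_m,y_n\}=h_{m+n}+2m\delta_{m+n,0}K.
\end{gathered}
\end{equation}
For $\ell\in\{0,1\}$, all brackets are preserved by the map $\tau_{\ell}$ that fixes $K$ and sends
\begin{equation} \label{eq:tau}
\begin{gathered}
e_n \mapsto -f_{n+\ell}, \qquad f_n \mapsto -e_{n-\ell}, \qquad x_n \mapsto -y_{n+\ell/2}, \qquad y_n \mapsto x_{n-\ell/2}, \\
h_n \mapsto -h_n+\ell\delta_{n,0}K, \qquad L_0 \mapsto L_0-\tfrac{\ell}{2}h_0+\tfrac{\ell}{4}K.
\end{gathered}
\end{equation}
Conjugation $\conj$ is the twist by $\tau_0$. The map $\tau_1$ is an isomorphism from the R algebra to the NS algebra.

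Let $\ag^<$ and $\ag^>$ be spanned by the modes of negative and positive index. For $n\ge0$, let $\UU^<_n \subset \UU(\ag^<)$ and $\UU^>_n \subset \UU(\ag^>)$ be spanned by the monomials whose indices sum to $-n$ and $n$, respectively. Here and below, $n\in\frac12\ZZ$ in the R case and $n\in\ZZ$ otherwise. These spaces are finite-dimensional and their weights lie in
\begin{equation}
W_n = \{-2n,\, -2n+\beta,\, \dots,\, 2n\},
\end{equation}
because this is true for single modes and $W_m+W_n=W_{m+n}$. Note that $W_n=-W_n$.

\subsection{Relaxed Verma modules and their quotients}

Let $\fM$ be a weight $\g$-module ($\ZZ_2$-graded in the super cases). Let $\ag^>$, $K$ and $L_0$ act on it as $0$, $\kk$ and $\Delta$, and induce to $\ag$. The result is the \emph{relaxed Verma module}
\begin{equation}
\aR_{\fM} = \bigoplus_{n\ge0} \UU^<_n \otimes \fM.
\end{equation}
The $n$-th summand has $L_0$-eigenvalue $\Delta+n$ and is said to have \emph{grade} $n$. The \emph{ground states} are the vectors of grade $0$. We write $\aM(\nu,n)$ for the subspace of weight $\nu$ and grade $n$ in a subquotient $\aM$ of $\aR_{\fM}$.

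Let $\aI_{\fM}$ be the sum of the submodules of $\aR_{\fM}$ that meet $\fM$ trivially. Submodules are graded by $L_0$, so $\aI_{\fM}$ itself meets $\fM$ trivially. Put $\aL_{\fM}=\aR_{\fM}/\aI_{\fM}$. This module is generated by $\fM$ and each of its non-zero submodules meets $\fM$. It is therefore simple whenever $\fM$ is.

\begin{lemma} \label{lem:kernel}
A vector $w \in \aR_{\fM}$ of grade $n$ belongs to $\aI_{\fM}$ if and only if $\UU^>_n w=0$.
\end{lemma}
\begin{proof}
By the PBW theorem, $w$ generates $\UU(\ag^<)\UU(\g)\UU(\ag^>)w$, whose grade-$0$ part is $\UU(\g)\UU^>_n w$.
\end{proof}

\begin{lemma} \label{lem:local}
A homomorphism $\phi\colon\fM\to\fN$ of weight $\g$-modules induces, functorially, a homomorphism $\aL_{\fM}\to\aL_{\fN}$. If $\phi$ is injective (surjective) on the weight spaces with weights in $\nu+W_n$, then $\aL_{\fM}(\nu,n)\to\aL_{\fN}(\nu,n)$ is injective (surjective).
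\end{lemma}
\begin{proof}
Let $w\in\aR_{\fM}(\nu,n)$ and $w'=(1\otimes\phi)w$. Then, $\UU^>_n w'=\phi(\UU^>_n w)$. By Lemma~\ref{lem:kernel}, $w\in\aI_{\fM}$ implies $w'\in\aI_{\fN}$, so $1\otimes\phi$ descends to the quotients. The weights of $\UU^>_n w$ lie in $\nu+W_n$, so the converse implication holds if $\phi$ is injective there. The claim about surjectivity holds because $\aR_{\fN}(\nu,n)$ is spanned by vectors $A\otimes v$ with $A\in\UU^<_n$ and $v$ of weight in $\nu+W_n$.
\end{proof}

\subsection{Dense modules} \label{sec:dense}

For $\lambda\in\CC$, let $\fR_{\lambda}$ be the $\g$-module with basis $v_{\xi}$, $\xi\in\lambda+\beta\ZZ$, in which $v_{\xi}$ has weight $\xi$, is even precisely when $\xi\in\lambda+2\ZZ$, and satisfies
\begin{equation} \label{eq:action}
\begin{aligned}
fv_{\xi} &= v_{\xi-2}, & ev_{\xi} &= -\tfrac14(\xi-\mu_+)(\xi-\mu_-)\,v_{\xi+2} & &(\g=\sltwo), \\
yv_{\xi} &= v_{\xi-1}, & xv_{\xi} &= \tfrac12(\xi-\mu_{\pm})\,v_{\xi+1} & &(\g=\osp).
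\end{aligned}
\end{equation}
In the second line, we take $\mu_+$ if $v_{\xi}$ is even and $\mu_-$ if it is odd, while $e=x^2$ and $f=-y^2$. Note that $\fR_{\lambda}=\fR_{\lambda-2}$. When $\fM=\fR_{\lambda}$, we write $\aR_{\lambda}$, $\aI_{\lambda}$ and $\aE_{\lambda}$ for $\aR_{\fM}$, $\aI_{\fM}$ and $\aL_{\fM}$.

\begin{remark}
The $\fR_{\lambda}$ are the dense modules, simple or not, used in \cite{KR}. Indeed, those have one-dimensional weight spaces and an injective action of $f$, so bases may be normalised as in the first column of \eqref{eq:action}. The second column then follows from the eigenvalue of the Casimir $\frac12h^2+h+2fe$ or of the super-Casimir $h+\frac12-2yx$.
\end{remark}

Let $\mu\in\{\mu_+,\mu_-\}$ and take $\lambda=\mu$, except that we take $\lambda=\mu+1$ when $\g=\osp$ and $\mu\ne\mu_+$. By \eqref{eq:action}, the simple root vector ($e$ or $x$) annihilates $v_{\mu}$, annihilates $v_{-\mu-\beta}$ if $\mu\in\ZZ$, and annihilates no other basis vector of $\fR_{\lambda}$. It follows that
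\begin{equation} \label{eq:verma}
\fV^+_{\mu} = \operatorname{span}\{v_{\mu},\, v_{\mu-\beta},\, v_{\mu-2\beta},\, \dots\} \subset \fR_{\lambda}
\end{equation}
is a submodule, that it is simple if $\mu\notin\ZZ_{\ge0}$, and that $\fR_{\lambda}/\fV^+_{\mu}$ is simple if $\mu\notin\ZZ$. In particular, for $\mu\notin\ZZ_{\ge0}$, the module $\aL_{\fV^+_{\mu}}$ is $\aL^+_{\mu}$ (or $\Pi\aL^+_{\mu}$, in the exceptional case where $v_{\mu}$ is odd).

\section{Relaxed modules and their string functions} \label{sec:string}

Throughout this section, $\kk$, $\Delta$ and $q$ (or $\sigma$) are arbitrary but fixed.

\subsection{Stringiness}

The weights of $\aE_{\lambda}$ in grade $n$ lie in $\lambda+2n+\beta\ZZ$. We show that they all have the same multiplicity.

\begin{theorem} \label{thm:const}
The number $a_n=\dim\aE_{\lambda}(\lambda+j,n)$ is the same for all $\lambda\in\CC$ and all $j\in2n+\beta\ZZ$.
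\end{theorem}
\begin{proof}
Let $A$ and $B$ run over PBW bases of $\UU^<_n$ and $\UU^>_n$, respectively. The vectors $Av_{\lambda+j-\wt A}$ form a basis of $\aR_{\lambda}(\lambda+j,n)$, whose dimension is thus independent of $\lambda$ and $j$. It remains to prove the same for
\begin{equation}
d_j(\lambda) = \dim\aI_{\lambda}(\lambda+j,n).
\end{equation}

Moving the positive modes to the right shows that $BA$ acts on ground states as an element of $\UU(\g)$ that does not depend on $\lambda$. The parity of $v_{\lambda+i}$ depends only on $i$, so \eqref{eq:action} gives
\begin{equation} \label{eq:matrix}
BA\,v_{\lambda+j-\wt A} = P_{BA}(\lambda)\,v_{\lambda+j+\wt B},
\end{equation}
where, for fixed $j$, each $P_{BA}$ is a polynomial. By Lemma~\ref{lem:kernel}, $d_j(\lambda)$ is the nullity of the matrix $P(\lambda)$, for every $\lambda\in\CC$. A largest minor of $P$ that is not identically zero has finitely many roots. Hence, \emph{the function $d_j$ takes its minimum value at all but finitely many $\lambda$}.

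Next, $f_0$ is injective on $\aR_{\lambda}$. To see this, write a non-zero vector as $w=\sum_{\xi}A_{\xi}v_{\xi}$, with $A_{\xi}\in\UU(\ag^<)$, so that
\begin{equation}
f_0w = \sum_{\xi}\bigl([f_0,A_{\xi}]\,v_{\xi} \pm A_{\xi}v_{\xi-2}\bigr), \qquad [f_0,A_{\xi}]\in\UU(\ag^<).
\end{equation}
If $\xi$ is lowest with $A_{\xi}\ne0$, then the coefficient of $v_{\xi-2}$ in $f_0w$ is $\pm A_{\xi}\ne0$. As $f_0$ preserves $\aI_{\lambda}=\aI_{\lambda-2}$ and lowers weights by $2$, we obtain
\begin{equation}
d_j(\lambda) \le d_j(\lambda-2) \le d_j(\lambda-4) \le \cdots.
\end{equation}
All but finitely many terms of this chain equal the minimum of $d_j$, so the first term does too. Thus, $d_j$ is constant.

Finally, $d_{j-2}(\lambda)=d_j(\lambda-2)$ gives $d_{j-2}=d_j$, which completes the proof if $\beta=2$. If $\beta=1$, then $y_0$ is injective, because $y_0^2=-f_0$, and so $d_j\le d_{j-1}\le d_{j-2}=d_j$.
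\end{proof}

\begin{example}
Take $\ag=\asltwo$, $n=1$ and $j=0$, and write $ev_{\xi}=\gamma_{\xi}v_{\xi+2}$. With rows $f_1$, $h_1$, $e_1$ and columns $e_{-1}$, $h_{-1}$, $f_{-1}$, the matrix of \eqref{eq:matrix} is
\begin{equation}
P(\lambda) = \begin{pmatrix} \kk+2-\lambda & 2 & 0 \\ 2\gamma_{\lambda-2} & 2\kk & -2 \\ 0 & -2\gamma_{\lambda} & \kk+2+\lambda \end{pmatrix}, \qquad \det P(\lambda) = 2(\kk+2)(\kk-\mu_+)(\kk-\mu_-).
\end{equation}
The upper right $2\times2$ minor is $-4$. So for every $\lambda$, the rank $a_1$ is $2$ if $\kk\in\{-2,\mu_+,\mu_-\}$ and is $3$ otherwise.
\end{example}

\subsection{Computing the string functions}

We may now compute $a_n$ at whichever $\lambda$ is convenient.

\begin{theorem} \label{thm:compute}
If $\mu\in\{\mu_+,\mu_-\}$ and $\mu\notin\ZZ_{\ge0}$, then $a_n=\dim\aL^+_{\mu}(\nu,n)$ for every $\nu\in\mu-2n-\beta\ZZ_{\ge0}$.
\end{theorem}
\begin{proof}
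For such $\nu$, the inclusion \eqref{eq:verma} is bijective on the weight spaces with weights in $\nu+W_n$. Lemma~\ref{lem:local} therefore gives $\dim\aL^+_{\mu}(\nu,n)=\dim\aE_{\lambda}(\nu,n)=a_n$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt:1}]
By Theorems~\ref{thm:const} and~\ref{thm:compute}, the coefficient of $\qq^{\Delta+n}$ on each side of \eqref{eq:mt1} is $a_n$ if $j\in2n+\beta\ZZ$. For other $j$, the weight spaces on both sides are zero.
\end{proof}

For explicit calculations, it helps to remove the limit. Set $S_{\pm}=\sum_n(\pm1)^{2n}a_n\qq^{\Delta+n}$, the lower sign being used only in the R case. Theorem~\ref{thm:const} says that
\begin{equation} \label{eq:chE}
\ch[\aE_{\lambda}] =
\begin{dcases}
\zz^{\lambda}S_+\sum_{m\in\ZZ}\zz^{m\beta} & (\asltwo\text{ and NS}), \\
\frac{\zz^{\lambda}}{2}\Bigl[S_+\sum_{m\in\ZZ}\zz^m + S_-\sum_{m\in\ZZ}(-\zz)^m\Bigr] & (\text{R}).
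\end{dcases}
\end{equation}
By Theorem~\ref{thm:compute}, the coefficient of $\qq^{\Delta+n}$ in $\zz^{-\mu}\ch[\aL^+_{\mu}]$ is a Laurent polynomial $p_n(\zz)$ plus $a_n\zz^{-2n}\sum_{m\ge0}\zz^{-m\beta}$. Multiplying by $1-\zz^{-\beta}$ turns this into $(1-\zz^{-\beta})p_n(\zz)+a_n\zz^{-2n}$. Since $\beta=2$ in the R case, we conclude that
\begin{equation} \label{eq:S}
S_{\pm} = \Bigl[(1-\zz^{-\beta})\,\zz^{-\mu}\ch[\aL^+_{\mu}]\Bigr]_{\zz=\pm1}.
\end{equation}

\subsection{Structure of the non-simple modules}

Lemma~\ref{lem:local} also yields the exact sequences.

\begin{proposition} \label{prop:ses}
Let $\mu\in\{\mu_+,\mu_-\}$, with $\mu=\mu_+$ in the NS case. If $\mu\notin\ZZ$, then there is a non-split exact sequence
\begin{equation} \label{eq:ses}
\dses{\aL^+_{\mu}}{\aE_{\mu}}{\Pi^{\beta}\conj\aL^+_{-\mu-\beta}}.
\end{equation}
\end{proposition}
\begin{proof}
The $\g$-module $\fN=\fR_{\mu}/\fV^+_{\mu}$ is simple. Its lowest-weight vector has weight $\mu+\beta$ and is odd exactly when $\beta=1$. So $\aL_{\fN}$ is simple and twisting it by $\tau_0^{-1}$ turns this vector into a highest-weight vector of weight $-\mu-\beta$. That is, $\aL_{\fN}\cong\Pi^{\beta}\conj\aL^+_{-\mu-\beta}$. By Lemma~\ref{lem:local}, the maps $\fV^+_{\mu}\hookrightarrow\fR_{\mu}\twoheadrightarrow\fN$ now induce a complex \eqref{eq:ses} that is exact at both ends.

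Let $\aH$ be its homology in the middle. By the same lemma, the first map is surjective in weight $\nu$ and grade $n$ if $\nu-\mu\le-2n$, while the second is injective there if $\nu-\mu>2n$. Each grade of $\aH$ thus has finitely many weights and so is a finite-dimensional $\sltwo$-module. Its weights must then be integers, yet they lie in $\mu+\ZZ$. Therefore, $\aH=0$.

The sequence does not split because $f$ is injective on $\fR_{\mu}$ but not on $\fN$.
\end{proof}

\section{Application to admissible-level modules} \label{sec:adm}

From now on, $\kk$ is admissible.

\subsection{Exact sequences}

Only the hypothesis of Proposition~\ref{prop:ses} needs checking.

\begin{proof}[Proof of Main Theorem~\ref{mt:3}]
By \eqref{eq:murs}, $\mu_{r,s}$ is one of the $\mu_{\pm}$, it is $\mu_+$ in the NS case, and $-\mu_{r,s}-\beta=\mu_{u-r,v-s}$. Moreover,
\begin{equation} \label{eq:nonint}
\mu_{r,s} = \Bigl(\frac{r-s}{\kappa}-\frac{\beta}{2}\Bigr) - \frac{u-v}{\kappa}\,\frac{s}{v} \notin \ZZ.
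\end{equation}
Indeed, the bracketed term is an integer in all three cases, while $(u-v)/\kappa$ is coprime to $v$ and $0<s<v$. Proposition~\ref{prop:ses} therefore applies with $\mu=\mu_{r,s}$.
\end{proof}

\subsection{Characters}

The central charge is $\cc=3\kk/(\kk+2)$ for $\asltwo$ and $\cc=2\kk/(2\kk+3)$ for $\aosp$. In the $\asltwo$, NS and R cases, the Sugawara conformal weights of the ground states are $q/(2\kk+4)$, $(\sigma^2-\frac14)/(4\kk+6)$ and $(q-\frac{\kk}{4})/(2\kk+3)$. Substituting \eqref{eq:murs}, we find that the conformal weight attached to $\mu_{r,s}$, for any $r,s\in\ZZ$, satisfies
\begin{equation} \label{eq:Delta}
\Delta_{r,s}-\frac{\cc}{24} = \frac{(vr-us)^2}{4\kappa uv}-\epsilon, \qquad \text{where $\epsilon=\tfrac18$, $\tfrac1{24}$ and $\tfrac16$, respectively.}
\end{equation}
Let $\aV^+_{r,s}$ be the Verma $\ag$-module of highest weight $\mu_{r,s}$ and conformal weight $\Delta_{r,s}$. We quote the following result on highest-weight modules.

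\begin{theorem}[{Kac--Wakimoto \cite[Secs.~2 and 6]{KW}, see also \cite{IK}}] \label{thm:KW}
In the $\asltwo$ and NS cases, let $1\le r\le u-1$ and $0\le s\le v-1$, with $r-s$ odd in the NS case. Then,
\begin{equation} \label{eq:KW}
\ch[\aL^+_{\mu_{r,s}}] = \sum_{m\in\ZZ}\Bigl(\ch[\aV^+_{2mu+r,s}]-\ch[\aV^+_{2mu-r,s}]\Bigr).
\end{equation}
\end{theorem}

\noindent This is the usual alternating sum over the integral Weyl group, whose two simple reflections act on the first label by $r\mapsto-r$ and $r\mapsto2u-r$. The general statement is recalled in \cite[Sec.~1]{GK}.

As in \cite[Sec.~8]{KR}, we transfer \eqref{eq:KW} to the R case by twisting. The isomorphism $\tau_1$ of \eqref{eq:tau} matches the standard Borel subalgebras. Pulling back along it therefore sends NS Verma modules and their simple quotients to R ones, relabelling all weight spaces by $(\mu,\Delta)\mapsto(\kk-\mu,\Delta-\frac{\mu}{2}+\frac{\kk}{4})$. By \eqref{eq:murs} and \eqref{eq:Delta}, this takes the NS label $(r',s')$ to the R label $(u-r',v-1-s')$, for all $r',s'\in\ZZ$. If $(r,s)$ is an R label as in Main Theorem~\ref{mt:2}, then $(r',s')=(u-r,v-1-s)$ satisfies the hypotheses of Theorem~\ref{thm:KW}. The first labels $2mu+r'$ and $2mu-r'$ become $-2mu+r$ and $2(1-m)u-r$, so \eqref{eq:KW} holds for $(r,s)$ as well.

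To write down the minimal model (super)characters, define
\begin{equation}
\Theta_{r,s}(\zz) = \sum_{m\in\ZZ}\Bigl(\zz^{2mu/\kappa}\,\qq^{(2muv+vr-us)^2/(4\kappa uv)} - \zz^{2(mu-r)/\kappa}\,\qq^{(2muv-vr-us)^2/(4\kappa uv)}\Bigr).
\end{equation}
In the normalisation of \cite{KR}, with $\kappa=1$ for Virasoro and $\kappa=2$ for $N=1$, they are
\begin{equation} \label{eq:minmod}
\begin{aligned}
\chi^{\mathrm{Vir}}_{r,s} &= \frac{\Theta_{r,s}(1)}{\eta}, &
\chi^{N=1}_{r,s} &= \frac{\Theta_{r,s}(1)}{\eta}\sqrt{\frac{\vartheta_2}{2\eta}} \quad \text{($r-s$ odd)}, \\
\chi^{N=1}_{r,s} &= \frac{\Theta_{r,s}(1)}{\eta}\sqrt{\frac{\vartheta_3}{\eta}} \quad \text{($r-s$ even)}, \qquad &
\overline{\chi}^{N=1}_{r,s} &= \frac{\Theta_{r,s}(-1)}{\eta}\sqrt{\frac{\vartheta_4}{\eta}} \quad \text{($r-s$ even)},
\end{aligned}
\end{equation}
where $\eta=\qq^{1/24}\prod_{i\ge1}(1-\qq^i)$ and
\begin{equation} \label{eq:theta}
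\frac{\vartheta_2}{2\eta} = \qq^{1/12}\prod_{i\ge1}(1+\qq^i)^2, \qquad
\frac{\vartheta_3}{\eta} = \qq^{-1/24}\prod_{i\ge1}(1+\qq^{i-1/2})^2, \qquad
\frac{\vartheta_4}{\eta} = \qq^{-1/24}\prod_{i\ge1}(1-\qq^{i-1/2})^2.
\end{equation}

\begin{proof}[Proof of Main Theorem~\ref{mt:2}]
Let $\Phi(\zz)$ be $\qq^{-\epsilon}$ times the generating function of $\UU(\ag^<)$ by weight and grade. The PBW theorem and \eqref{eq:Delta} give
\begin{equation}
(1-\zz^{-\beta})\ch[\aV^+_{r',s}] = \zz^{\mu_{r',s}}\,\qq^{(vr'-us)^2/(4\kappa uv)}\,\Phi(\zz), \qquad r'\in\ZZ.
\end{equation}
By \eqref{eq:nonint}, we may take $\mu=\mu_{r,s}$ in \eqref{eq:S}. Inserting \eqref{eq:KW}, and including $\qq^{-\cc/24}$ in $S_{\pm}$, we get
\begin{equation} \label{eq:Sadm}
S_{\pm} = \Theta_{r,s}(\pm1)\,\Phi(\pm1).
\end{equation}
At $\zz=\pm1$, the even modes contribute $\prod_{i\ge1}(1-\qq^i)^{-3}$ to $\Phi$. The odd modes contribute $\prod_n(1\pm\qq^n)^2$, where $n>0$ runs over $\ZZ$ (NS) or $\ZZ+\frac12$ (R). Hence, by \eqref{eq:theta},
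\begin{equation} \label{eq:Phi}
\Phi(1)=\frac{1}{\eta^3} \quad (\asltwo); \qquad
\Phi(1)=\frac{\vartheta_2}{2\eta^4} \quad (\text{NS}); \qquad
\Phi(1)=\frac{\vartheta_3}{\eta^4}, \quad \Phi(-1)=\frac{\vartheta_4}{\eta^4} \quad (\text{R}).
\end{equation}
Substituting \eqref{eq:Sadm} and \eqref{eq:Phi} into \eqref{eq:chE} and comparing with \eqref{eq:minmod} gives the three formulae.
\end{proof}

\begin{remark}
A vector of weight $\lambda+m$ in $\aE_{\lambda}$ has the parity of $m$. The $\aosp$ supercharacters are therefore obtained from Main Theorem~\ref{mt:2} by replacing $\zz$ with $-\zz$ inside the sums over $m$.
\end{remark}

\end{document}
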